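\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem*{known}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\II}{\mathcal I}
\newcommand{\HH}{\mathcal H^{N-1}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Small isoperimetric clusters]{Small isoperimetric clusters in Riemannian manifolds: arbitrary volume ratios and scalar curvature}
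\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the multi-bubble problem for small total volume on manifolds of bounded geometry, with no restriction on the ratios between the volumes. In every dimension $N$ and for every number $m$ of chambers, a minimizer of total volume $V$ lies in a ball of radius $CV^{1/N}$. In particular, all small minimizing double bubbles in a flat three-torus are standard, which was known for comparable volumes. We then compute the first curvature correction to the multi-isoperimetric profile. For $m\le N$ it depends only on the scalar curvature. This extends Druet's comparison theorem to clusters, shows that small minimizers concentrate where the scalar curvature is largest, and gives an existence theorem on noncompact manifolds. The main step is a strict subadditivity inequality that is uniform in the volumes. We prove it by applying volume-fixing variations to a blow-up limit, without classifying minimizers.
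\end{abstract}

\maketitle

\section{Introduction}

The isoperimetric problem on a closed Riemannian manifold is well understood when the volume is small. The profile is asymptotic to the Euclidean one \cite{BM}, and minimizers are nearly round balls \cite{MJ}. The next term of the profile is given by the maximum of the scalar curvature, near which minimizers concentrate \cite{Dr,N1}. This yields the Cartan--Hadamard comparison for small volumes under a bound on the scalar curvature alone. Noncompact manifolds are treated in \cite{N2,NO}.

Much less is known for soap bubble clusters, where several volumes must be enclosed and separated. Morgan \cite{Mo} proved that small double bubbles on closed surfaces are standard. For the flat three-torus, the phase diagram conjectured in \cite{CCWB} predicts the same, and it is proved there for comparable volumes. On general manifolds, stationary double bubbles are constructed in \cite{DM}, and generalized minimizers are studied in \cite{Re}. By \cite{ACNPR,ACNPP}, all but a small fraction of a small almost minimizing cluster lies in one small ball; in \cite{ACNPP} the number of chambers is arbitrary and their ratios are fixed.

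There are two obstacles. Euclidean minimizers are not classified in general, and the usual estimates degenerate when one chamber is much smaller than another (see the discussion in \cite{ANP}). Our purpose is to develop the small-volume theory despite both.

\medskip
We now formulate the problem. Let $(M,g)$ be a complete connected manifold of dimension $N\ge2$ with \emph{bounded geometry}: the injectivity radius is positive, and the curvature tensor and each of its covariant derivatives are bounded. Closed manifolds and their covers are examples. Superscripts denote components, and subscripts denote terms of sequences.

\begin{definition}
A \emph{partition} $\Omega=(\Omega^0,\dots,\Omega^m)$ is a decomposition of $M$ into sets of locally finite perimeter, taken up to null sets. Empty chambers are allowed. We set
\[
U_\Omega=M\setminus\Omega^0,\qquad \Sigma_\Omega=\bigcup_{i=0}^m\partial^*\Omega^i,\qquad
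\PP_g(\Omega;A)=\HH(\Sigma_\Omega\cap A)=\frac12\sum_{i=0}^mP_g(\Omega^i;A),
\]
and $\PP_g(\Omega)=\PP_g(\Omega;M)$. A \emph{cluster} is a partition with $\PP_g(\Omega)<\infty$ and $|U_\Omega|<\infty$. Its \emph{volume} is the vector $(|\Omega^1|,\dots,|\Omega^m|)\in\R^m_+=[0,\infty)^m$. It \emph{lies in} a set $A$ if $U_\Omega\subset A$. The infimum of $\PP_g$ among clusters of volume $v$ is denoted by $\II_g(v)$, and a cluster attaining it is \emph{isoperimetric}.
\end{definition}

We write $\nm v=\sum_i|v^i|$. The profile of the simply connected space form of curvature $K$ is $\II_K$, and the subscript $\delta$ refers to $\R^N$.

\begin{theoremletter}\label{A}
Let $(M,g)$ have bounded geometry and let $m\ge1$. There are $v^*,\mu>0$ such that, for every $v\in\R^m_+$ with $0<\nm v<v^*$:
\begin{itemize}
\item[(i)] every isoperimetric cluster of volume $v$ lies in a geodesic ball of radius $\mu\nm v^{1/N}$;
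\item[(ii)] $\II_g(v)$ is the infimum of $\PP_g$ among the clusters of volume $v$ that lie in such a ball;
\item[(iii)] if $g$ has constant sectional curvature $K$, then $\II_g(v)=\II_K(v)$, and every isoperimetric cluster of volume $v$ is an isometric copy of an isoperimetric cluster of the space form.
\end{itemize}
\end{theoremletter}

Standard bubbles are the only Euclidean minimizers when $m\le\min\{N,4\}$ \cite{Fo,HMRR,Rei,MN}. In this range, therefore, all small minimizers in a closed flat manifold are standard. The case $N=3$, $m=2$ settles the small-volume part of the conjecture in \cite{CCWB}.

To describe the effect of curvature, let $R$ be an algebraic curvature tensor on $\R^N$, with $R(a,b,b,a)$ the sectional curvature of an orthonormal pair. For a bounded cluster $E$ in $\R^N$, let $\nu$ be a unit normal to $\Sigma_E$ and set
\begin{align}
Q(R,E)&=\frac16\int_{\Sigma_E}\Big(\frac{\Ric_R(x,x)+2\langle x,\nu\rangle\Ric_R(x,\nu)}{N+2}-R(x,\nu,\nu,x)\Big)\,d\HH,\label{Q}\\
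T(E)&=\frac1{N(N-1)(N+2)}\int_{\Sigma_E}\big(N\langle x,\nu\rangle^2-|x|^2\big)\,d\HH.\notag
\end{align}
Thus $T=2Q(R,\cdot)$ when $R$ has constant sectional curvature and scalar curvature $1$.

\begin{theoremletter}\label{B}
Let $(M,g)$ have bounded geometry, let $1\le m\le N$, and put $S=\sup_M\Scal_g$.
\begin{itemize}
\item[(i)] If $S<N(N-1)K$, there is $c>0$ such that $\II_g(v)\ge\II_K(v)+c\nm v^{(N+1)/N}$ for every $v\in\R^m_+$ with $\nm v$ small.
\item[(ii)] If $\Omega_k$ are isoperimetric clusters with nonzero volumes $v_k\to0$, and $p_k$ are the centers of the balls in Theorem~\ref{A}, then $\Scal_g(p_k)\to S$.
\item[(iii)] If $M$ is noncompact and $\limsup_{p\to\infty}\Scal_g(p)<S$, then isoperimetric clusters exist for every $v\in\R^m_+$ with $\nm v$ small.
\item[(iv)] Suppose that the standard bubble $E_v$ is the only Euclidean minimizer, up to isometry, for each $v\in\R^m_+$. This holds for $m\le\min\{N,4\}$. Then $T(E_v)>0$ for $v\ne0$ and, uniformly in the ratios,
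\[
\II_g(v)=\II_\delta(v)-\tfrac12S\,T(E_v)+o\big(\nm v^{(N+1)/N}\big)\qquad\text{as }v\to0.
\]
\end{itemize}
\end{theoremletter}

For an arbitrary number of chambers we obtain the expansion along rays. A \emph{frame} is a linear isometry $f\colon\R^N\to T_pM$. Let $\Rm_f$ be the curvature tensor at $p$ read in $f$, and let $\mathcal R$ be the closure of the set of all $\Rm_f$. This set is compact.

\begin{theoremletter}\label{C}
Let $(M,g)$ have bounded geometry, $m\ge1$, and $v\in\R^m_+$ with $\nm v=1$. As $\rho\to0$,
\[
\II_g(\rho^Nv)=\rho^{N-1}\II_\delta(v)-\rho^{N+1}\max_{R,E}Q(R,E)+o(\rho^{N+1}),
\]
where $R$ ranges over $\mathcal R$ and $E$ over the Euclidean isoperimetric clusters of volume $v$.
\end{theoremletter}

\begin{remark}
The hypothesis $m\le N$ enters only through Theorem~\ref{MN}, whose conclusion holds for every standard bubble. Hence all of Theorem~\ref{B} holds for $m\le N+1$ if Sullivan's conjecture, including uniqueness, is granted. See \cite{Wa,S1,S2,S3} for recent preprints on that conjecture; our proofs do not use them. For larger $m$ we do not know whether $Q$ reduces to the scalar curvature on minimizers. All our constants depend on $m$.
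\end{remark}

For comparison, we recall the two closest earlier statements.

\begin{known}[cf.~\cite{CCWB}]
Let $M$ be a flat three-torus and fix $\lambda\in(0,1]$. If $t$ is small, depending on $\lambda$, every isoperimetric cluster of volume $(t,\lambda t)$ is a standard double bubble.
\end{known}

\begin{known}[cf.~\cite{Dr}]
Let $M$ be closed, with $\Scal_g<N(N-1)K$, and let $m=1$. Then $\II_g(v)>\II_K(v)$ for all small $v>0$.
\end{known}

Theorem~\ref{A} removes the dependence on the ratio from the first, and allows any dimension and any number of chambers. Theorem~\ref{B} extends the second, as well as the expansion and existence results of \cite{N1,N2}, to clusters.

Our starting point is an idea of Andrade, Corona, Nardulli, Piccione and Ponciano \cite{ACNPP}, who used it to count solutions of the Allen--Cahn system. They fix one bounded Euclidean minimizer of unknown shape, shrink it, and place it in the manifold. They then repair its volumes by Almgren's volume-fixing variations, whose cost is linear in the error. The admissible error is not quantified, and this is why their ratios are fixed. We insert the unknown minimizer into a \emph{blow-up limit} of another cluster and repair the volumes there. In the limit no quantitative bound is needed, and chambers of lower order have disappeared. They are restored afterwards by a cruder estimate.

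\smallskip
In \S\ref{tools} we collect the tools. In \S\ref{outline} we explain the strategy and state the three propositions on which it rests. They are proved in \S\ref{sub} and \S\ref{curv}, and the main results follow in \S\ref{final}. A list of notations closes the paper.

\section{Main Tools and Preliminaries}\label{tools}

Put $\theta=(N-1)/N$. Unless stated otherwise, $c$ and $C$ are positive constants depending on $(M,g)$ and $m$. We refer to \cite{Ma} for sets of finite perimeter.

\subsection*{Multi-isoperimetric problem}
For a set $A$, let $\Omega\cap A$ and $\Omega\setminus A$ have interior chambers $\Omega^i\cap A$ and $\Omega^i\setminus A$. If $B_r=B(x,r)$ and $u(r)=|U_\Omega\cap B_r|$, the coarea formula gives, for almost every $r$,
\begin{equation}\label{cut}
\PP_g(\Omega\cap B_r)\le\PP_g(\Omega;B_r)+u'(r),\qquad
\PP_g(\Omega\setminus B_r)\le\PP_g(\Omega;M\setminus B_r)+u'(r).
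\end{equation}

In $\R^N$, isoperimetric clusters exist for every volume and are bounded (\cite{Al}, \cite[Theorem 29.1]{Ma}). Moreover, $\II_\delta$ is continuous on $\R^m_+$. Indeed, let $w_k\to w$ and $\tau\in(0,1)$. Shrinking a cluster of volume $w$ by the factor $1-\tau$ and adding distant balls gives $\limsup\II_\delta(w_k)\le\II_\delta(w)+C\tau^\theta$. Conversely, start from a cluster of volume $w_k$ and merge with the exterior the chambers for which $w^i=0$. This does not increase the perimeter, and the same procedure gives $\II_\delta(w)\le\liminf\II_\delta(w_k)+C\tau^\theta$.

The next result is used only for Theorem~\ref{B}.

\begin{theorem}[Milman--Neeman \cite{MN}]\label{MN}
Let $E$ be an isoperimetric cluster in $\R^N$ with $m\le N$ interior chambers, all nonempty. There are polynomials $q^i(x)=-\frac12\kappa^i|x|^2+\langle c^i,x\rangle+b^i$, $0\le i\le m$, with $q^0=0$, such that
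\[
E^i=\{q^i>q^j\text{ for all }j\ne i\},\qquad |\nabla q^i-\nabla q^j|=1\ \text{ on }\partial^*E^i\cap\partial^*E^j\quad(i\neq j).
\]
\end{theorem}

This is their theorem that minimizers are \emph{spherical Voronoi clusters}, written in Euclidean coordinates. On $\mathbb S^N$, the $i$-th cell of such a cluster is the set where the $i$-th of some affine functions $\ell^0,\dots,\ell^m$ is smallest, and $\ell^i-\ell^j$ has unit tangential gradient on the interface. After stereographic projection, $q^i=\frac12(1+|x|^2)(\ell^0-\ell^i)$.

\subsection*{Volume-fixing variations}
We change volumes in two ways. The first is Almgren's (\cite{Al}, \cite[\S29.6]{Ma}). Its cost is linear, but its constants depend on a reference partition. We include a proof because some of our chambers have infinite volume.

\begin{lemma}\label{fix}
Let $F$ be a partition of $\R^N$ and $B$ a ball with $|F^0\cap B|>0$. Put $J=\{i\ge1:|F^i\cap B|>0\}$. There are $\zeta,C>0$, depending on $F$ and $B$, with the following property. Let $H$ be a partition with $\sum_i|(H^i\triangle F^i)\cap B|<\zeta$, and let $a\in\R^J$ with $\nm a<\zeta$. Then there is a diffeomorphism $\Phi$, equal to the identity outside a compact subset of $B$, such that
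\[
|\Phi(H^i)\cap B|=|H^i\cap B|+a^i\quad(i\in J),\qquad \PP_\delta(\Phi(H);B)\le(1+C\nm a)\PP_\delta(H;B).
\]
\end{lemma}

\begin{proof}
The linear map $X\mapsto(\int_{F^i}\dv X)_{i\in J}$ on $C_c^\infty(B,\R^N)$ is onto. Otherwise a nontrivial combination of the $\chi_{F^i}$, $i\in J$, would be constant in $B$. This constant would be zero, since $|F^0\cap B|>0$, which is absurd.

Choose $X_j$ with $\int_{F^i}\dv X_j=\delta_{ij}$, and put $\Phi_t=\mathrm{Id}+\sum_jt^jX_j$. The map
\[
t\mapsto\Big(\int_{H^i\cap B}(\det D\Phi_t-1)\Big)_{i\in J}
\]
vanishes at $0$, where its differential is within $C\zeta$ of the identity. Its second derivatives are bounded near $0$ independently of $H$. For small $\zeta$, the inverse function theorem shows that it takes the value $a$ at some $t$ with $|t|\le C\nm a$. The area formula gives the perimeter bound.
\end{proof}

The second way is more expensive and only adds volume, but it is uniform.

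\begin{lemma}\label{add}
Let $v,w\in\R^m_+$ with $V=\nm v+\nm w$ small, let $\Omega$ be a cluster of volume $v$, and let $p\in M$. There is a cluster $\Omega'$ of volume $v+w$, equal to $\Omega$ outside $B(p,CV^{1/N})$, with $\PP_g(\Omega')\le\PP_g(\Omega)+C\nm w^\theta$.
\end{lemma}

\begin{proof}
It suffices to add a volume $t\le V$ to one chamber $\Omega^i$. Let $s=C_1V^{1/N}$, with $C_1$ so large that $\Omega^0$ fills at least half of $B(p,s)$. For $r\le s$, Fubini's theorem gives
\[
\int_{B(p,2s)}|\Omega^0\cap B(x,r)|\,dx\ge c\,r^Ns^N .
\]
Hence $|\Omega^0\cap B(x,r)|\ge t$ for some $x\in B(p,2s)$ and $r=C_2t^{1/N}$. Here $C_2$ does not depend on $C_1$, so we may assume $r\le s$. Decrease $r$ until equality holds, and transfer $\Omega^0\cap B(x,r)$ to $\Omega^i$. The new interfaces lie in $\Sigma_\Omega\cup\partial B(x,r)$.
\end{proof}

In particular, $\II_g(v)\le C\nm v^\theta$ for small $v$. We record two consequences for almost minimizers.

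\begin{lemma}\label{almost}
There is $\sigma\in(0,1)$ with the following property. Let $\Omega$ have small volume $v\neq0$, and let $\PP_g(\Omega)\le\II_g(v)+\eta$ with $0\le\eta\le\nm v^\theta$. Then:
\begin{itemize}
\item[(i)] $\PP_g(\Omega;B(x,r))\le Cr^{N-1}+\eta$ for all $x\in M$ and $r\le c$;
\item[(ii)] for every $0<s\le\sigma\nm v^{1/N}$ there is $x\in M$ with $|U_\Omega\cap B(x,s)|\ge\frac12|B(x,s)|$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), compare $\Omega$ with the cluster obtained from $\Omega\setminus B(x,r)$ by restoring the volume with Lemma~\ref{add}.

For (ii), let $a(x)=|U_\Omega\cap B(x,s)|/|B(x,s)|$. Cover $M$ by balls of radius $s$ whose doubles have bounded overlap. The Poincar\'e inequality on the doubles gives
\[
\int_M|a-\chi_{U_\Omega}|\le CsP_g(U_\Omega)\le C\sigma\nm v .
\]
If $a<1/2$ everywhere, the left side is at least $\nm v/2$. This is impossible for small $\sigma$.
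\end{proof}

\subsection*{Volume-preserving charts}
A classical radial correction of normal coordinates lets us move clusters without changing their volumes.

\begin{lemma}\label{chart}
There is $r_0>0$ such that, for each frame $f$ at a point $p$, there is a volume-preserving embedding $\Pi_f\colon B(0,r_0)\to M$ with $\Pi_f(0)=p$, $D\Pi_f(0)=f$ and $\Pi_f^*g=\delta+h+O(|x|^3)$, uniformly in $f$. With $R=\Rm_f$, the tensor $h$ is
\begin{equation}\label{h}
h(e,e)=-\tfrac13R(x,e,e,x)+2\langle D_eZ,e\rangle,\qquad Z(x)=\frac{\Ric_R(x,x)}{6(N+2)}\,x .
\end{equation}
It satisfies $\tr h=0$ and $Q(R,E)=\frac12\int_{\Sigma_E}h(\nu,\nu)\,d\HH$. If $E$ lies in $B(0,L)$ and $\rho L<r_0$, then
\begin{equation}\label{expand}
\PP_g(\Pi_f(\rho E))=\rho^{N-1}\PP_\delta(E)-\rho^{N+1}Q(\Rm_f,E)+O\big(\rho^{N+2}L^3\PP_\delta(E)\big).
\end{equation}
\end{lemma}

\begin{proof}
In normal coordinates, $g=\delta-\frac13R(x,\cdot,\cdot,x)+O(|x|^3)$, and the volume density is $j(x)=1-\frac16\Ric_R(x,x)+O(|x|^3)$. The smooth map
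\[
\Psi(x)=\Big(N\int_0^1j(tx)t^{N-1}dt\Big)^{1/N}x=x-Z(x)+O(|x|^4)
\]
preserves rays, and $|\Psi(r\xi)|^N=N\int_0^rj(s\xi)s^{N-1}ds$ for $|\xi|=1$. Hence its Jacobian is $j$. So $\Pi_f=\exp_p\circ f\circ\Psi^{-1}$ preserves volume and has the stated expansion.

Since $\dv Z=\frac16\Ric_R(x,x)$, we have $\tr h=0$. Evaluating \eqref{h} at $e=\nu$ gives the formula for $Q$. Finally, the area element of $\Pi_f^*g$ on $\nu^\perp$ is $1+\frac12(\tr h-h(\nu,\nu))+O(|x|^3)$, which proves \eqref{expand}.
\end{proof}

The localization argument of B\'erard and Meyer \cite{BM} now applies to clusters.

\begin{lemma}\label{BM}
As $w\to0$ in $\R^m_+$, one has $\II_g(w)\ge\II_\delta(w)-o(\nm w^\theta)$.
\end{lemma}

\begin{proof}
Fix a small $s$ and cover $M$ by balls $B(p_j,s)$ whose doubles have bounded overlap. Let $\Omega$ have volume $w$. For $j=1,2,\dots$, cut off the part of the remaining cluster that lies in $B(p_j,r_j)$. By \eqref{cut}, the radius $r_j\in(s,2s)$ can be chosen so that this adds at most $2|U_\Omega\cap B(p_j,2s)|/s$ to the total perimeter. Pull the pieces back by the charts of Lemma~\ref{chart} and translate them apart in $\R^N$. Taking the infimum over $\Omega$,
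\[
\II_\delta(w)\le(1+Cs^2)\big(\II_g(w)+C\nm w/s\big).
\]
As $\II_g(w)\le C\nm w^\theta$, the claim follows by letting $w\to0$ and then $s\to0$.
\end{proof}

\section{Outline of the Method}\label{outline}

\subsection*{Strict subadditivity}
The usual way to bound the diameter of a minimizer is to discard its part outside a ball and restore the lost volume at linear cost. When the ratios degenerate, the discarded part may contain an entire chamber, and a linear cost is no longer available. Instead, we show that it always pays to put the two parts together. This is a quantitative form of the strict subadditivity condition of Lions \cite{Li}.

\begin{proposition}\label{strict}
There are $v_1,c_1>0$ such that, for all $v,w\in\R^m_+$ with $\nm v+\nm w<v_1$,
\[
\II_g(v+w)\le\II_g(v)+\II_g(w)-c_1\min\{\nm v,\nm w\}^\theta .
\]
\end{proposition}

Together with \eqref{cut}, this bounds from below the area of every spherical cross-section of a minimizer. Theorem~\ref{A} then follows from a differential inequality.

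\subsection*{Curvature term}
By Theorem~\ref{A}(ii), every sequence of nonzero volumes $v_k\to0$ is realized by clusters of the following kind.

\begin{definition}
Let $\Omega_k$ have nonzero volumes $v_k\to0$, and put $\rho_k=\nm{v_k}^{1/N}$. The sequence is \emph{sharp}, with centers $p_k$, if $\Omega_k$ lies in $B(p_k,\mu\rho_k)$ for a fixed $\mu$ and $\PP_g(\Omega_k)\le\II_g(v_k)+o(\rho_k^{N+1})$.
\end{definition}

\begin{proposition}\label{blow}
Let $\Omega_k$ be sharp, choose frames $f_k$ at $p_k$, and write $\Omega_k=\Pi_{f_k}(\rho_kE_k)$. Along a subsequence, $v_k/\rho_k^N\to v$, $\Rm_{f_k}\to R\in\mathcal R$, and $E_k$ converges in $L^1$ to a Euclidean isoperimetric cluster $E$ of volume $v$. Moreover, $Q(R_k',E_k)\to Q(R',E)$ whenever $R'_k\to R'$, and
\begin{equation}\label{main}
\II_g(v_k)=\rho_k^{N-1}\PP_\delta(E_k)-\rho_k^{N+1}Q(R,E)+o(\rho_k^{N+1}).
\end{equation}
\end{proposition}

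For a round ball, symmetry forces $Q$ to be a multiple of the scalar curvature. A cluster has preferred directions, so one expects the Ricci and Weyl tensors to contribute. For $m\le N$ they do not.

\begin{proposition}\label{scalar}
Let $E$ be a Euclidean isoperimetric cluster of nonzero volume, with $m\le N$. Then $T(E)$ is positive and invariant under isometries, and $Q(R,E)=\frac12\Scal_R\,T(E)$ for every $R$.
\end{proposition}

\section{Strict Subadditivity}\label{sub}

We first show that a bounded cluster can be attached to a partition with a strict gain. The proof is a quantitative version of two familiar arguments: Almgren's truncation, and sliding two components until they meet. Let $c_N$ be the Euclidean isoperimetric constant, and let $A^{(0)}$ be the set of points where $A$ has density zero.

\begin{lemma}\label{attach}
Let $F$ be a partition of $\R^N$ such that $U=U_F$ satisfies
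\begin{equation}\label{room}
|U|>0,\qquad\liminf_{|y|\to\infty}|U\cap B(y,r)|=0\quad\text{for every }r>0.
\end{equation}
Let $G$ be a bounded cluster of volume $w\neq0$. There is a partition $H$, equal to $F$ outside a compact set, such that for every large ball $B_L=B(0,L)$
\[
|H^i\cap B_L|=|F^i\cap B_L|+w^i\quad(1\le i\le m),\qquad\PP_\delta(H;B_L)<\PP_\delta(F;B_L)+\PP_\delta(G).
\]
\end{lemma}

\begin{proof}
Fix $\ell$ such that $U_G$ is relatively compact in $B(0,\ell)$. By \eqref{room}, $|F^0|=\infty$.

\emph{Case 1: $|U\cap B(y,\ell)|>0$ for every $y$.} Fix a ball $B$ that meets every nonnull chamber of $F$ in positive measure. Put $u(r)=|U\cap B(y,r)|$. By \eqref{room}, we can choose $y$ so that $B(y,\ell+1)$ is disjoint from $B$ and $u(\ell+1)$ is as small as we wish.

If $u'\ge\frac14c_Nu^\theta$ almost everywhere on $(\ell,\ell+1)$, then $u(\ell+1)\ge(c_N/4N)^N$, because $u(\ell)>0$. So there is $r\in(\ell,\ell+1)$ at which the slicing formulas hold and $u'(r)<\frac14c_Nu(r)^\theta$. The isoperimetric inequality for $U\cap B(y,r)$ gives
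\[
\PP_\delta(F;B(y,r))\ge c_Nu(r)^\theta-u'(r).
\]
Hence assigning $B(y,r)$ to the exterior lowers the perimeter by at least $c_Nu(r)^\theta-2u'(r)\ge\frac12c_Nu(r)^\theta$.

Place $G+y$ in the emptied ball, and restore the removed volumes inside $B$ by Lemma~\ref{fix}. The restoration costs at most $Cu(r)$, with $C$ independent of $y$. Since $u(r)$ is positive and small, the gain exceeds this cost.

\emph{Case 2: $|U\cap B(y,\ell)|=0$ for some $y$.} The continuous function $\varepsilon(y)=|U\cap(U_G+y)|$ vanishes somewhere, and it is not identically zero by Fubini's theorem. Since $\R^N$ is connected, there are $y_k\to y_\infty$ with $\varepsilon_k=\varepsilon(y_k)>0$ and $\varepsilon(y_\infty)=0$. Put $G_k=G+y_k$ and $W_k=U_G+y_k$.

There are two ways to overlay $F$ and $G_k$. Let $H_k'$ agree with $F$ on $U$ and with $G_k$ elsewhere. Let $H_k''$ agree with $G_k$ on $W_k$ and with $F$ elsewhere. At $\HH$-almost every point outside $\Sigma_F$, some chamber of $F$ has density one, and likewise for $G_k$. Therefore, up to $\HH$-null sets,
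\[
\Sigma_{H_k'}\subset\Sigma_F\cup(\Sigma_{G_k}\cap U^{(0)}),\qquad
\Sigma_{H_k''}\subset\Sigma_{G_k}\cup(\Sigma_F\cap W_k^{(0)}).
\]
Compared with the sum of the perimeters of $F$ and $G$, the first overlay thus saves at least $\HH(\Sigma_{G_k}\setminus U^{(0)})$, and the second saves at least $\HH(\Sigma_F\setminus W_k^{(0)})$.

At a point of $\partial^*(U\cap W_k)$, neither $U$ nor $W_k$ has density zero, and they do not both have density one. So, up to a null set,
\[
\partial^*(U\cap W_k)\subset(\Sigma_{G_k}\setminus U^{(0)})\cup(\Sigma_F\setminus W_k^{(0)}).
\]
The two savings therefore add up to at least $P_\delta(U\cap W_k)\ge c_N\varepsilon_k^\theta$. One of the overlays, call it $H_k$, saves at least $\frac12c_N\varepsilon_k^\theta$.

The volumes of $H_k$ fall short of the required ones by a total of $\varepsilon_k$. Moreover, $H_k$ converges in $L^1$ to the partition $H_\infty$ with interior chambers $F^i\cup(G^i+y_\infty)$. An interior chamber that is null in $H_\infty$ is null in $F$, $G$ and $H_k$, and needs no correction. Apply Lemma~\ref{fix} with reference $H_\infty$, in a ball that meets all its nonnull chambers in positive measure. This restores the volumes at a cost of at most $C\varepsilon_k$, which is less than $\frac12c_N\varepsilon_k^\theta$ for large $k$.
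\end{proof}

\begin{proof}[Proof of Proposition~\ref{strict}]
Suppose the statement is false. Then there are $v_k,w_k$ with $0<\nm{w_k}\le\nm{v_k}\to0$ and
\[
\II_g(v_k+w_k)\ge\II_g(v_k)+\II_g(w_k)-o(\rho_k^{N-1}),\qquad\rho_k=\nm{w_k}^{1/N}.
\]
We may assume that $w_k/\rho_k^N\to w$, with $\nm w=1$. By Lemma~\ref{BM} and the continuity of $\II_\delta$,
\begin{equation}\label{contra}
\liminf_{k\to\infty}\rho_k^{1-N}\big(\II_g(v_k+w_k)-\II_g(v_k)\big)\ge\II_\delta(w).
\end{equation}
Choose clusters $\Omega_k$ of volume $v_k$ with $\PP_g(\Omega_k)\le\II_g(v_k)+\rho_k^{N-1}/k$.

\emph{Step 1: an exposed point.} By Lemma~\ref{almost}(ii), the closed set
\[
A_k=\big\{x\in M:|U_{\Omega_k}\cap B(x,\sigma\rho_k)|\ge\tfrac12|B(x,\sigma\rho_k)|\big\}
\]
is nonempty. A maximal $2\sigma\rho_k$-separated subset of $A_k$ has at most $C\nm{v_k}/\rho_k^N$ points. Hence, for fixed $L\geq1$, the $L\rho_k$-neighborhood of $A_k$ has volume at most $CL^N\nm{v_k}$, which tends to zero. So there are points $o_k$ such that $d_k=\dist(o_k,A_k)$ satisfies $d_k/\rho_k\to\infty$.

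Let $x_k\in A_k$ be nearest to $o_k$, and let $\gamma_k$ be a unit-speed minimizing geodesic from $x_k$ to $o_k$. For fixed $L$ and large $k$,
\begin{equation}\label{empty}
B(\gamma_k(L\rho_k),L\rho_k)\subset B(o_k,d_k)\subset M\setminus A_k .
\end{equation}

\emph{Step 2: the blow-up.} Choose a frame $f_k$ at $x_k$ with $f_k(e_N)=\gamma_k'(0)$. Let $F_k$ and $g_k$ be the pullbacks of $\Omega_k$ and $\rho_k^{-2}g$ by $x\mapsto\Pi_{f_k}(\rho_kx)$. Then $g_k\to\delta$ locally uniformly, and the volume of $g_k$ is Lebesgue measure. By Lemma~\ref{almost}(i), a subsequence of $F_k$ converges in $L^1_{\rm loc}$ to a partition $F$ of $\R^N$, with $\PP_\delta(F;B(x,r))\le Cr^{N-1}$ for all $x$ and $r$.

We claim that $U=U_F$ satisfies \eqref{room}. Since $x_k\in A_k$, we have $|U|>0$. The balls $B(Le_N,L)$ exhaust a half-space, so \eqref{empty} gives
\begin{equation}\label{half}
|B(y,\sigma)\setminus U|\ge\tfrac12|B(y,\sigma)|\qquad\text{whenever }\langle y,e_N\rangle>0 .
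\end{equation}
Fix $r\ge1$. For large $L$, the ball $B(2Le_N,L)$ contains at least $c(L/r)^N$ disjoint balls of radius $r$. In one of them, say $B(y_L,r)$, the perimeter of $U$ is at most $Cr^N/L$. The relative isoperimetric inequality and \eqref{half} force $|U\cap B(y_L,r)|\to0$ as $L\to\infty$. Since $|y_L|\ge L$, the claim follows.

\emph{Step 3: attachment.} Let $G$ be a Euclidean isoperimetric cluster of volume $w$, and let $H$ be given by Lemma~\ref{attach}. Take $L$ so large that the conclusions of that lemma hold, $H=F$ outside $B_L$, and every nonnull chamber of $H$ meets $B_L$ in positive measure. Put
\[
\beta=\PP_\delta(F;B_L)+\II_\delta(w)-\PP_\delta(H;B_L)>0 .
\]
For small $\tau>0$, use Lemma~\ref{fix} in $B_L$ to decrease by $\tau$ the volume of every nonnull interior chamber of $H$. The resulting partition $H_\tau$ satisfies $\PP_\delta(H_\tau;B_L)\le\PP_\delta(H;B_L)+C_H\tau$, with $C_H$ independent of $\tau$.

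\emph{Step 4: return to $M$.} After passing to a subsequence, there is $r\in(L,L+1)$ such that $\partial B_r$ carries no perimeter of $F$ or $F_k$, and the traces of $F_k$ on $\partial B_r$ converge in $L^1$ to that of $F$. Let $\Omega_k'$ be the cluster in $M$ obtained by replacing $F_k$ with $H_\tau$ inside $B_r$. By lower semicontinuity,
\[
\limsup_{k\to\infty}\rho_k^{1-N}\big(\PP_g(\Omega'_k)-\PP_g(\Omega_k)\big)\le\PP_\delta(H_\tau;B_r)-\PP_\delta(F;B_r)\le\II_\delta(w)-\beta+C_H\tau .
\]
The volume of $\Omega_k'$ is $v_k+w_k-\rho_k^Na_k$, where
\[
a_k^i=\rho_k^{-N}w_k^i+|F_k^i\cap B_r|-|H^i_\tau\cap B_r| .
\]
If $H^i$ is nonnull, then $a^i_k\to\tau$. If $H^i$ is null, then $F^i$ is null and $w^i=0$, so $a_k^i\ge0$ and $a^i_k\to0$. Thus $a_k\in\R^m_+$ for large $k$, and Lemma~\ref{add} gives
\[
\limsup_{k\to\infty}\rho_k^{1-N}\big(\II_g(v_k+w_k)-\II_g(v_k)\big)\le\II_\delta(w)-\beta+C_H\tau+C\tau^\theta .
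\]
For small $\tau$ this contradicts \eqref{contra}.
\end{proof}

\section{Curvature Term}\label{curv}

\begin{proof}[Proof of Proposition~\ref{blow}]
Pass to a subsequence along which $v_k/\rho_k^N\to v$ and $\Rm_{f_k}\to R$. Let $G$ be a Euclidean isoperimetric cluster of volume $v$, and let $\tau\in(0,1)$. For large $k$, the volume of $\Pi_{f_k}((1-\tau)\rho_kG)$ is at most $v_k$ in each component. Apply Lemma~\ref{add} and \eqref{expand}, and then let $\tau\to0$. This gives
\[
\limsup_{k\to\infty}\rho_k^{1-N}\II_g(v_k)\le\II_\delta(v).
\]
Hence $\limsup\PP_\delta(E_k)\le\II_\delta(v)$. The $E_k$ lie in a fixed ball, so a subsequence converges in $L^1$ to a cluster $E$ of volume $v$. By lower semicontinuity, $E$ is isoperimetric and $\PP_\delta(E_k)\to\PP_\delta(E)$.

Lower semicontinuity holds for each chamber separately, so $P_\delta(E^i_k)\to P_\delta(E^i)$ for $0\le i\le m$. The integrand in \eqref{Q} is even in $\nu$, and the integral over $\Sigma_{E}$ is half the sum of the integrals over the $\partial^*E^i$. Reshetnyak's continuity theorem therefore gives the convergence of $Q$. Finally, \eqref{main} follows from \eqref{expand} and the definition of a sharp sequence.
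\end{proof}

The next proof represents the interfaces of a cluster through the Hessian of one function. In the plane this function is an Airy stress potential; see \cite{Mou} for the related description of planar foams.

\begin{proof}[Proof of Proposition~\ref{scalar}]
Discard the empty chambers, take the polynomials of Theorem~\ref{MN}, and set
\[
\varphi=\max\{q^0,\dots,q^m\}.
\]
This function is Lipschitz, vanishes on $E^0$, and is positive on the bounded set $U_E$. Its gradient is $\sum_i\chi_{E^i}\nabla q^i$. The function $q^i-q^j$ vanishes on $\partial^*E^i\cap\partial^*E^j$ and is positive on $E^i$. So on this interface $\nabla q^i-\nabla q^j$ is the unit normal pointing into $E^i$. Consequently, as distributions,
\begin{equation}\label{hess}
D^2\varphi=-\Big(\sum_i\kappa^i\chi_{E^i}\Big)\mathrm{Id}+\nu\otimes\nu\;\HH|_{\Sigma_E}.
\end{equation}
Let $h$ be defined from $R$ by \eqref{h}. It is trace-free, so pairing it with \eqref{hess} gives
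\[
2Q(R,E)=\int_{\Sigma_E}h(\nu,\nu)\,d\HH=\int_{\R^N}\varphi\sum_{a,b}\partial_a\partial_bh_{ab}.
\]
The entries of $h$ are homogeneous quadratic polynomials, so the last sum is constant. The metric $\delta+h$ has curvature tensor $R$ at the origin, and its scalar curvature there is $\sum_{a,b}\partial_a\partial_bh_{ab}-\Delta\tr h$. Hence the constant is $\Scal_R$, and
\[
Q(R,E)=\frac12\Scal_R\int_{\R^N}\varphi .
\]
Taking $R$ of constant curvature shows that $T(E)=\int\varphi>0$. This integral is invariant under isometries.
\end{proof}

\begin{example}
For a ball of radius $r$, $\varphi=(r^2-|x|^2)_+/(2r)$ and $T=r|B_r|/(N+2)$. Theorem~\ref{B}(iv) then reduces to the expansion of \cite{N1}. For a standard double bubble with outer spheres $\partial B(z_1,r_1)$ and $\partial B(z_2,r_2)$,
\[
\varphi(x)=\max\Big\{0,\ \frac{r_1^2-|x-z_1|^2}{2r_1},\ \frac{r_2^2-|x-z_2|^2}{2r_2}\Big\}.
\]
If $N=3$ and $r_1=r_2=r$, then $T=\frac\pi2r^4\int_{-1/2}^1(1-t^2)^2dt=\frac{153}{320}\pi r^4$. The direction of the axis, which is tied to the Ricci tensor in \cite{DM}, does not enter the term computed here.
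\end{example}

\section{Proof of the Main Results}\label{final}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $V=\nm v$ be small, and let $\Omega$ have volume $v$ and $\PP_g(\Omega)\le\II_g(v)+\eta$. Here $\eta\ge0$ is small in terms of $V$. By Lemma~\ref{almost}(ii), there is $x\in M$ such that $u(r)=|U_\Omega\cap B(x,r)|$ satisfies $u(\sigma V^{1/N})\ge cV$.

Let $v'$ and $v''$ be the volumes of $\Omega\cap B(x,r)$ and $\Omega\setminus B(x,r)$. By \eqref{cut} and Proposition~\ref{strict}, for almost every $r$,
\[
\II_g(v)+\eta+2u'(r)\ge\II_g(v')+\II_g(v'')\ge\II_g(v)+c_1\min\{u(r),V-u(r)\}^\theta .
\]
Define $t\ge0$ by $c_1t^\theta=2\eta$; we may assume $t<cV$. As long as $r\ge\sigma V^{1/N}$ and $u(r)<V-t$, we obtain
\[
u'\ge\tfrac14c_1\min\{u,V-u\}^\theta .
\]
Since $\int_0^V\min\{s,V-s\}^{-\theta}ds=2N(V/2)^{1/N}$, it follows that $u(r_1)\ge V-t$ for $r_1=CV^{1/N}$. For $\eta=0$ this is (i).

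For $\eta>0$, choose $r\in(r_1,2r_1)$ at which \eqref{cut} holds and $u'(r)\le t/r_1$. Apply Lemma~\ref{add} to $\Omega\cap B(x,r)$, with $p=x$. We get a cluster of volume $v$ that lies in $B(x,CV^{1/N})$ and has perimeter at most
\[
\II_g(v)+\eta+t/r_1+Ct^\theta .
\]
Letting $\eta\to0$ proves (ii).

For (iii), apply (ii) both to $M$ and to the space form. Their small balls are isometric, so $\II_g(v)=\II_K(v)$ for small $v$. The statement on minimizers then follows from (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
For a frame $f$ and a Euclidean isoperimetric cluster $E'$ of volume $v$, the competitor $\Pi_f(\rho E')$ gives
\[
\limsup_{\rho\to0}\frac{\II_g(\rho^Nv)-\rho^{N-1}\II_\delta(v)}{\rho^{N+1}}\le-Q(\Rm_f,E').
\]
By continuity, $\Rm_f$ may be replaced by any element of $\mathcal R$. Given $\rho_k\to0$, apply Proposition~\ref{blow} to a sharp sequence with volumes $\rho_k^Nv$. Since $\PP_\delta(E_k)\ge\II_\delta(v)$, equation \eqref{main} shows that along a subsequence the lower limit of the same quotient is at least $-Q(R,E)$. Hence $(R,E)$ attains the maximum, and the quotient converges to minus that maximum.
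\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Consider a sharp sequence, and pass to the subsequence of Proposition~\ref{blow}. Let $(M',g')$ be any $N$-manifold of bounded geometry, and $f'$ a frame at a point $p'\in M'$. The cluster $\Pi_{f'}(\rho_kE_k)$ has volume exactly $v_k$. Comparing \eqref{expand} with \eqref{main} and using Proposition~\ref{scalar}, we get
\begin{equation}\label{compare}
\liminf_{k\to\infty}\frac{\II_g(v_k)-\II_{g'}(v_k)}{\rho_k^{N+1}}\ge\frac{T(E)}2\Big(\Scal_{g'}(p')-\lim_{k\to\infty}\Scal_g(p_k)\Big),\qquad T(E)>0 .
\end{equation}

(i) If the claim fails, there are nonzero $v_k\to0$ with $\II_g(v_k)-\II_K(v_k)\le\rho_k^{N+1}/k$. This contradicts \eqref{compare}, applied to a sharp sequence with these volumes and to the space form $M'$.

(ii) Taking $M'=M$ in \eqref{compare} gives $\lim\Scal_g(p_k)\ge\Scal_g(p')$ for every $p'\in M$. The argument applies to every subsequence. Hence $\Scal_g(p_k)\to S$ for every sharp sequence, and in particular for isoperimetric ones.

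(iii) Suppose there is no minimizer for volumes $v_k\to0$. For each large $k$, take a minimizing sequence as in Theorem~\ref{A}(ii). Its centers leave every compact set, since otherwise a subsequence would converge to a minimizer. We can thus select a sharp sequence with $p_k\to\infty$. This contradicts $\Scal_g(p_k)\to S$.

(iv) By Theorem~\ref{A}(i) for $\R^N$ and scaling, a translate of $E_v$ lies in $B(0,C\nm v^{1/N})$. Place it at points where $\Scal_g$ approaches $S$. Then \eqref{expand} and Proposition~\ref{scalar} give
\[
\II_g(v)\le\II_\delta(v)-\tfrac12S\,T(E_v)+C\nm v^{(N+2)/N}.
\]
For the opposite bound, let $v_k\to0$ be nonzero, and take a sharp sequence with these volumes. Along the subsequence of Proposition~\ref{blow}, the limit $E$ is a standard bubble. Since $\rho_k^{N-1}\PP_\delta(E_k)\ge\II_\delta(v_k)$ and $\Scal_R\le S$, equation \eqref{main} gives
\[
\II_g(v_k)\ge\II_\delta(v_k)-\tfrac12S\rho_k^{N+1}T(E)-o(\rho_k^{N+1}).
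\]
Now apply Proposition~\ref{blow} in $\R^N$ to the sharp sequence $E_{v_k}$. By uniqueness its limit is congruent to $E$, so $\rho_k^{-N-1}T(E_{v_k})\to T(E)$ along a further subsequence. The sequence $v_k$ was arbitrary, and the expansion follows.
\end{proof}

\section*{List of Notations}
\begin{itemize}
\item[] $N$ is the dimension, $m$ is the number of interior chambers, and $\theta=(N-1)/N$;
\item[] $|A|$ is the volume of a set, $P_g(A)$ is its perimeter, and $\nm v=\sum_i|v^i|$;
\item[] $\Omega^0$, $U_\Omega$ and $\Sigma_\Omega$ are the exterior, the union of the interior chambers, and the union of the interfaces;
\item[] $\PP_g$ is the perimeter of a partition;
\item[] $\II_g$, $\II_\delta$ and $\II_K$ are the profiles of $M$, of $\R^N$, and of the space form of curvature $K$;
\item[] $\Pi_f$ is the volume-preserving chart of a frame $f$;
\item[] $\mathcal R$ is the closure of the set of curvature tensors $\Rm_f$;
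\item[] $Q$ is the curvature correction to the perimeter, and $T$ is its scalar coefficient;\item[] $E_v$ is the standard bubble of volume $v$.
\end{itemize}

\end{document}
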